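\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{notcon}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
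\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Cone structures and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimal rational curves on a uniruled projective manifold define a cone structure with a conic connection whose characteristic torsion and cubic torsion vanish. Hwang and Neusser showed that these two local conditions determine the structure when the fibers are those of a rational homogeneous space of a long simple root. We treat arbitrary, possibly varying, connected fibers of dimension at least two. The two torsions vanish if and only if the geodesics close up to unbendable rational curves. A bracket-generating structure of this kind is algebraic in suitable local coordinates. Moreover, it is a local quotient, by an abelian Lie algebra of symmetries, of a structure defined by rational curves on a projective manifold. No quotient is needed if the fibers are linearly normal and tangentially nondegenerate. Finally, a germ with a given linearly nondegenerate fiber is determined by a finite jet.
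\end{abstract}

\noindent\textbf{Keywords.} cone structures, conic connections, varieties of minimal rational tangents, algebraization, finite determinacy

\section*{Introduction}
All manifolds, bundles and maps are holomorphic, and ``open'' refers to the Euclidean topology. The fibers of a cone structure are always assumed to be connected.

A cone structure $\mcC\subset\BP TM$ prescribes a projective manifold $\mcC_x$ of directions at each point $x$ of $M$. A conic connection $\mcF$ prescribes a curve, called a geodesic, in each of these directions. The main examples in algebraic geometry are the VMRT-structures, whose geodesics are the minimal rational curves of a uniruled projective manifold. For these, two local invariants vanish: the characteristic torsion $\tau_\mcF$ and the cubic torsion $\chi_\mcF$ of \cite{HN}. We call $(\mcC,\mcF)$ \emph{torsion-free} if $\tau_\mcF=\chi_\mcF=0$.

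Mok \cite{Mok} and Hong--Hwang \cite{HH} recognized the rational homogeneous spaces $G/P$ of long simple roots by the fibers of their VMRT-structures. Hwang and Neusser \cite{HN} proved that torsion-freeness can take the place of the rational curves in this theorem. They were motivated by the problem of finding similar results for other fibers. Their proof uses the parabolic geometry attached to $G/P$, which has no counterpart for a general fiber, let alone for fibers varying with $x$. Two questions remain. How far is an arbitrary torsion-free cone structure from algebraic geometry? How much of it is determined by a fiber?

Our first result is that the two torsions are the only local obstructions to the existence of the rational curves.

\begin{thm}\label{t.A}
Let $(\mcC,\mcF)$ be a cone structure with a conic connection on an $n$-dimensional manifold $M$, with fibers of dimension $r\geq2$. It is torsion-free if and only if every point has a neighborhood $U$ with the following property. There are a manifold $Y$ containing $U$ as an open subset, a $\BP^1$-bundle $\rho:\mcU\to\mcK$ and a submersion $\mu:\mcU\to Y$ such that
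\begin{itemize}
\item[(1)] $\mu$ immerses each fiber of $\rho$ with normal bundle $\mcO(1)^{\oplus r}\oplus\mcO^{\oplus(n-1-r)}$;
\item[(2)] the tangent map of these curves identifies $\mu^{-1}(U)$ with $\mcC|_U$ and $\mathrm{Ker}(T\rho)$ with $\mcF$.
\end{itemize}
\end{thm}

The manifold $Y$ is not compact, and a neighborhood of a rational curve need not be algebraic. The main theorem says that the compactness of the fibers forces algebraicity, up to one explicit operation. Call $\mcC$ \emph{bracket-generating} if the distribution spanned by its fibers is so. Call a submanifold of $\BP\V$ \emph{tangentially nondegenerate} if its tangent lines span $\wedge^2\V$.

\begin{thm}\label{t.B}
Let $(\mcC,\mcF)$ be a torsion-free, bracket-generating cone structure on $M$ with fibers of dimension at least $2$. Every point of a dense open subset of $M$ has a neighborhood $U$ for which the following holds.
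\begin{itemize}
\item[(1)] In suitable coordinates on $U$, both $\mcC$ and $\mcF$ are defined by algebraic functions. If the fibers are linearly nondegenerate, such coordinates exist at every point of $M$.
\item[(2)] There are a projective manifold $X$, an algebraic torsion-free cone structure $\mcC'$ on a Zariski open subset of $X$ whose general geodesics lie on rational curves, and a submersion $\pi:M'\to U$ from an open subset $M'$ of its domain. The fibers of $\pi$ are the orbits of an abelian Lie algebra of infinitesimal automorphisms of $\mcC'$. The map $\pi$ sends geodesics to geodesics, and $T\pi$ maps each fiber of $\mcC'$ isomorphically onto a fiber of $\mcC$.
\item[(3)] If the general fiber of $\mcC$ is linearly normal and tangentially nondegenerate, then $\pi$ can be taken biholomorphic.
\end{itemize}
\end{thm}

Part (3) covers nondegenerate complete intersections and all fibers with $3r>2n-4$ (Corollary \ref{c.zak}). Neither of its hypotheses can be dropped (Example \ref{ex.quotient}). The manifold $X$ matters only up to birational equivalence: we do not claim that it can be chosen so that the curves are minimal on $X$.

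The fiber alone does not determine a VMRT-structure in general \cite{FH}. The following form of the recognition theorem holds for every nondegenerate fiber.

\begin{thm}\label{t.C}
Let $Z\subset\BP\V$ be a connected, linearly nondegenerate closed submanifold of dimension at least $2$. There is an integer $k_0$ such that two germs of torsion-free cone structures on $(\V,0)$ with fiber $Z$ at $0$ are isomorphic whenever their $k_0$-jets at $0$ agree.
\end{thm}

Conformal structures show that the hypotheses $\chi_\mcF=0$ and $r\geq2$ are needed. They depend on arbitrary functions and have $\tau_\mcF=0$, and in dimension three they also have $\chi_\mcF=0$. For many fibers, however, $\tau_\mcF=0$ already implies $\chi_\mcF=0$ (Proposition \ref{p.auto}). Then all three theorems follow from the mere existence of a characteristic conic connection.

Earlier structure theorems concern special fibers. Hwang treated hypersurfaces \cite{Hw13}. Isotrivial structures were studied in \cite{Hw10,FH,HL}, and recently by Liu \cite{Liu}, Frelik--Kry\'nski \cite{FK} and \v Cap--Neusser \cite{CN}. The last paper exhibits non-flat torsion-free structures with subadjoint fibers. The survey \cite{Hw14} points out how little was known for varying fibers.

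Theorem \ref{t.A} extends the twistor construction of Grossman for path geometries \cite{Gs}; see also \cite{Mak} for hypersurface fibers. To prove Theorem \ref{t.B}, we study the functions on the frame bundles of $M$ that are rational along the completed geodesics. Chains of geodesics give coordinates in which these functions are algebraic. This step is modelled on the analytic continuation in \cite{HM01} and on the Segre sets of \cite{BER}. As in the work of Gromov \cite{Gr} and Dumitrescu \cite{Du}, the directions that the functions fail to separate come from central symmetries. We then show that these symmetries are dual to a \emph{closed} meromorphic form. Its residues define a torus bundle on which the missing functions appear. Quotients like those in Theorem \ref{t.B} (2) occur in the description of special symplectic connections by Cahen and Schwachh\"ofer \cite{CS}.

Section \ref{s.lax} gives a normal form for torsion-free structures and proves Theorem \ref{t.A}. Section \ref{s.rational} introduces the functions rational along geodesics and proves Theorem \ref{t.B} (1). Section \ref{s.main} completes the proof of Theorem \ref{t.B}. Theorem \ref{t.C} is proved in Section \ref{s.jet}.

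\section{Torsion-free cone structures}\label{s.lax}

\subsection{Conic connections and their torsions}
We use the terminology of \cite[Section 1]{HN}, except that $\dim M=n$.

\begin{defin}
A \emph{cone structure} is a closed submanifold $\mcC\subset\BP TM$ whose projection $p:\mcC\to M$ is a submersion. Let $r$ be the dimension of its fibers and set $\mcV=\mathrm{Ker}(Tp)$. For $u\in\mcC_x$, let $\mcD^{-1}_u$ and $\mcD^{-2}_u$ be the preimages under $Tp$ of the line $\hat u$ and of the affine tangent space $\widehat T_u\mcC_x$.
\begin{itemize}
\item[(1)] A \emph{conic connection} is a line bundle $\mcF$ with $\mcD^{-1}=\mcF\oplus\mcV$. The projections of its integral curves are the \emph{geodesics}.
\item[(2)] It is \emph{characteristic}, written $\tau_\mcF=0$, if $[\mcF,\mcD^{-2}]\subset\mcD^{-2}$.
\item[(3)] In that case, let $f$ be a local generator of $\mcF$. For a section $v$ of $\mcV$, let $w$ be the section of $\mcV$ with $[f,w]\equiv\frac12[f,[f,v]]$ modulo $\mcD^{-1}$. The \emph{cubic torsion} $\chi_\mcF$ is the trace-free part of
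\[v\mapsto-[f,[f,[f,v]-\tfrac32w]]\mod\mcD^{-1},\]
viewed as an endomorphism of $\mcV$ by Proposition \ref{p.facts} (1).
\end{itemize}
\end{defin}

The following facts are in \cite[Section 1.3]{HN}.

\begin{prop}\label{p.facts}
Let $\mcF$ be a conic connection on $\mcC$.
\begin{itemize}
\item[(1)] The Lie bracket induces an isomorphism $\mcF\otimes\mcV\cong\mcD^{-2}/\mcD^{-1}$.
\item[(2)] The map $\II:\mcV\to\mathrm{Hom}(\mcD^{-2}/\mcD^{-1},T\mcC/\mcD^{-2})$ induced by the Lie bracket is the second fundamental form of the fibers. It is injective at general points of every nonlinear fiber. If the fibers are nonlinear, a characteristic connection is therefore unique, and it is found by solving a linear system with matrix $\II$.
\item[(3)] If $\tau_\mcF=0$ and $\mcC\subset\BP\mcH$ for a distribution $\mcH$, then the Levi bracket $\wedge^2\mcH\to TM/\mcH$ vanishes on the tangent lines of the fibers.
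\end{itemize}
\end{prop}

\subsection{Lax charts}

\begin{notcon}
A \emph{flow box} is an open subset $K\times\Delta$ of $\mcC$, with $K\subset\C^{n+r-1}$ a ball and $\Delta$ a disc, in whose coordinates $(z,t)$ the bundle $\mcF$ is spanned by $\partial_t$. We shrink flow boxes freely. Sections of $T\mcC/\mcF$ are $t$-dependent vector fields on $K$, and the bracket with $\partial_t$ is the $t$-derivative, denoted by a prime. Let $V(z,t)\subset T_zK$ be the image of $\mcV$.
\end{notcon}

\begin{defin}
A \emph{Segre curve} in a Grassmannian of $r$-planes is the smooth rational curve swept out by $\langle a_1+sb_1,\dots,a_r+sb_r\rangle$, $s\in\BP^1$, where the $2r$ vectors $a_i,b_i$ are independent. A \emph{Lax chart} is a flow box with coordinates $(z,s)$ in which $\mcV$ is spanned by
\begin{equation}\label{e.lax}
X_i=a_i+sb_i+\varphi_i(z,s)\,\partial_s,\qquad1\leq i\leq r,
\end{equation}
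for vector fields $a_i,b_i$ on $K$. These are pointwise independent by Proposition \ref{p.facts} (1). We choose $1$-forms $\alpha^i,\beta^i$ on $K$ dual to them.
\end{defin}

\begin{prop}\label{p.lax}
The following are equivalent.
\begin{itemize}
\item[(1)] $(\mcC,\mcF)$ is torsion-free.
\item[(2)] In every flow box, each curve $t\mapsto V(z,t)$ lies on a Segre curve.
\item[(3)] Every point of $\mcC$ is the center of a Lax chart.
\end{itemize}
\end{prop}

\begin{proof}
Let the row $v=(v_1,\dots,v_r)$ be a frame of $V$. Then $(v,v')$ is a frame of $\mcD^{-2}/\mcF$. Thus $\tau_\mcF=0$ means that $v''=2v'A+vB$ for some matrices $A,B$. In this case, replacing $v$ by $vg$ with $g'=-Ag$ and $g(z,0)=1$, we get
\begin{equation}\label{e.jacobi}
v''=vR.
\end{equation}
For this frame and $f=\partial_t$, the sections $w$ are zero, and $v'''\equiv v'R$ modulo $V$. So $\chi_\mcF$ is the trace-free part of $-R$.

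Assume (1), so that $R$ is scalar. Let $y_0,y_1$ solve $y''=Ry$ with initial data $(1,0)$ and $(0,1)$ at $t=0$. Then $v=y_0\,v(z,0)+y_1\,v'(z,0)$, and $s=y_1/y_0$ gives a Lax chart. Clearly (3) implies (2).

Assume (2), and write $V(z,t)=\langle a_i+s(t)b_i\rangle$ for fixed $z$. Then $s'\neq0$. The functions $1/\sqrt{s'}$ and $s/\sqrt{s'}$ have constant Wronskian, so $(a+sb)/\sqrt{s'}$ satisfies \eqref{e.jacobi} with $R$ scalar. This gives (1).
\end{proof}

\begin{prop}\label{p.auto}
Assume $\tau_\mcF=0$. Suppose that, at a general point of $\mcC$, every endomorphism $R$ of $\mcV$ with $\II(Rv,w)=\II(v,Rw)$ is scalar. Then $\chi_\mcF=0$. This applies, for instance, if $\II$ is generically injective on $S^2\mcV$.
\end{prop}

\begin{proof}
The bundle $\mcD^{-2}$ descends to a distribution on $K$. Let $L$ be its Levi bracket, so that $\II(v_i,v_j)=L(v_i,v_j')$. Since $\mcV$ is integrable, $L(v_i,v_j)=0$. Use a frame satisfying \eqref{e.jacobi}. Differentiating twice gives $L(v_i',v_j')=0$. Differentiating again gives $L(v_i'',v_j')=L(v_j'',v_i')$, which says that $R$ is symmetric for $\II$.
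\end{proof}

\subsection{Completion of the geodesics}
From now on $r\geq2$.

\begin{prop}\label{p.complete}
In a Lax chart, each $\varphi_i$ is a polynomial of degree at most $3$ in $s$. Hence $\mcV$ extends to an integrable subbundle of $T(K\times\BP^1)$ that meets the tangent bundle of the fibers $\{z\}\times\BP^1$ trivially. Near $s=\infty$ it is spanned by the fields $s^{-1}X_i$.
\end{prop}

\begin{proof}
Choose $j\neq i$. The projection of $[X_i,X_j]$ to $K$ is
\[[a_i+sb_i,a_j+sb_j]+\varphi_ib_j-\varphi_jb_i,\]
where the bracket is taken for fixed $s$. It lies in $V$, which is annihilated by $\beta^j-s\alpha^j$. Therefore
\[\varphi_i=-(\beta^j-s\alpha^j)([a_i+sb_i,a_j+sb_j]).\]
As $s^2\partial_s$ is holomorphic at infinity, so is $s^{-1}X_i$, and its projection there is $b_i$. Integrability extends by the identity theorem.
\end{proof}

We call $K\times\BP^1$, with the extended foliation $\mcV$, the \emph{completion} of the chart. It is the family of Segre curves in the Grassmann bundle of $TK$. Thus the completions of overlapping Lax charts are canonically identified.

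\begin{proof}[Proof of Theorem \ref{t.A}]
Suppose that the curves exist. Along a fiber of $\rho$ that meets $\mu^{-1}(U)$, the bundle $V$ is the kernel of the surjection from $T_z\mcK\otimes\mcO$ onto the normal bundle. It has rank $r$ and degree $-r$, and it has no trivial summand by Proposition \ref{p.facts} (1). So it is $\mcO(-1)^{\oplus r}$, and Proposition \ref{p.lax} (2) holds.

For the converse we use the standard gluing of germs, as in \cite{WB}. Suppose that a compact Hausdorff space is covered by open sets embedded as closed subsets of manifolds, with germs of biholomorphic transition maps satisfying the cocycle condition. Then these germs glue to a manifold containing the space.

Put $Z=\mcC_x$. The local leaf spaces of $\mcF$ glue along $Z$ to a manifold $\mcK\supset Z$. The completions glue to a $\BP^1$-bundle $\rho:\mcU\to\mcK$, which is foliated by $\mcV$ and contains a neighborhood of $Z$ in $\mcC$. Let $B=\rho^{-1}(Z)$; it contains $\mcC_x$ as a section.

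In a Lax chart centered at a point of $Z$, we have $T_0Z=V(0,0)$, and this space meets $V(0,s)$ trivially for $s\neq0$. So $B\setminus Z$ is immersed in the local leaf spaces of $\mcV$. Near $Z$, the map $p:B\to M$ lifts to an immersion into the blow-up of $M$ at $x$. This lift is injective on $Z$, hence near $Z$. Consequently the space obtained from $B$ by contracting $Z$ is embedded in $M$ near its vertex, and locally in leaf spaces of $\mcV$ elsewhere.

Gluing gives $Y$ and, after shrinking $\mcK$, the submersion $\mu$. The normal bundle of a fiber is $(T_z\mcK\otimes\mcO)/V$, which proves (1). Since $B$ is compact and $B\cap\mu^{-1}(x)=Z$, (2) holds for small $\mcK$ and $U$.
\end{proof}

\section{Functions rational along geodesics}\label{s.rational}
In Sections \ref{s.rational} and \ref{s.main}, the structure is as in Theorem \ref{t.B}. Passing to a dense open subset, we assume that the fibers span a distribution $\mcH$ whose iterated brackets span $TM$ at every point. If the fibers are linear, then $\mcC=\BP TM$ by Proposition \ref{p.facts} (3). The geodesics are then locally the lines of $\BP^n$ by \cite[Section 4.5]{HN}, and Theorems \ref{t.B} and \ref{t.C} hold. We therefore assume that the fibers are nonlinear. A \emph{symmetry} is a local vector field preserving $\mcC$. By uniqueness it also preserves $\mcF$.

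\subsection{The field of rational functions}

\begin{notcon}
Let $J^k$ be the vector bundle on $M$ with fibers $(\mathfrak m_x/\mathfrak m_x^{k+1})^{\oplus n}$. Let $\mcP^k\subset J^k$ be the open set of $k$-jets of coordinate systems centered at points of $M$. Thus $\mcP^0=M$.

Every vector field $\zeta$ on $M$ lifts to $\mcP^k$, and we denote the lift by $\zeta$ too. This identifies a tangent space of $\mcP^k$ with the space of $k$-jets of vector fields at the underlying point. The Taylor coefficients of such a jet in the coordinate system $e\in\mcP^{k+1}$ define the canonical $1$-forms $\omega^i_\nu$, $|\nu|\leq k$, on $\mcP^{k+1}$. They form a basis of the pull-back of $T^*\mcP^k$ and are invariant under all lifted vector fields. Each $d\omega^i_\nu$ is a quadratic expression in the canonical forms with constant coefficients.

On the completion of a Lax chart, the bundles $J^k$ of the local leaf spaces of $\mcV$ pull back to a vector bundle. Write $\bar J^k\to K\times\BP^1$ for its projective completion. The foliation $\mcV$ and the fields $X_i$ lift to $\bar J^k$. Meromorphic functions on $\bar J^k$ are rational functions of $s$ and of fiber coordinates, with coefficients meromorphic on $K$.
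\end{notcon}

\begin{defin}
Let $U\subset M$ be open and connected. A meromorphic function on $\mcP^k|_U$ is \emph{rational along geodesics} if, for a Lax chart at each point of $\mcC|_U$, its pull-back extends meromorphically to $\bar J^k$. These functions, for all $k$, form a field $\mcR(U)$.
\end{defin}

For $f\in\mcR(U)$, we call the coefficients of $df$ in the canonical forms the \emph{derivatives} of $f$. They belong to $\mcR(U)$, because the canonical forms are defined on every local leaf space and are rational in the jets.

Locally on $M$, fix $\delta$ so large that the forms of degree $\delta$ vanishing on the fibers make up a subbundle $\mcI\subset S^\delta T^*M$ that generates their ideal sheaves. A point of $\mcP^1$ identifies $\mcI_x$ with a subspace of $S^\delta(\C^n)^*$. The ratios of its Pl\"ucker coordinates are the \emph{structure functions}. A vector field annihilates them exactly when it is a symmetry.

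\begin{lem}\label{l.basic}
\begin{itemize}
\item[(1)] The bundle $\mcI$ extends meromorphically to the completion of every Lax chart. In particular, the structure functions are rational along geodesics.
\item[(2)] If $\zeta$ is a symmetry on $U$, then $\omega^i_\nu(\zeta)\in\mcR(U)$.
\item[(3)] A germ of a symmetry is determined by its $2n$-jet.
\end{itemize}
\end{lem}

\begin{proof}
(1) Take a form of degree $\delta$ at a point of a local leaf space of $\mcV$. Evaluate it on $\mcF$ along the corresponding leaf, and take the $m$-jet of the result. This defines a homomorphism of vector bundles on all of $K\times\BP^1$. The fiber $\mcC_x$ is irreducible, so for $m>\delta\deg\mcC_x$ the kernel over the original chart is $p^*\mcI$, by B\'ezout's theorem.

(2) In a Lax chart, the lift of $\zeta$ to $\mcC$ is $\zeta_K+h\,\partial_s$, with $\zeta_K$ a vector field on $K$. Since it preserves $\mcV$, we find as in Proposition \ref{p.complete} that
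\[h=-(\beta^1-s\alpha^1)([\zeta_K,a_1+sb_1]).\]
So $h$ is quadratic in $s$. The lift extends holomorphically to the completion, preserves $\mcV$, and descends to the local leaf spaces.

(3) This is a multiplicity estimate in the manner of Nadel \cite{Na}. Let $x,y$ lie on a short geodesic arc, and let $C\subset Y$ be its completion, with normal bundle $N_C$. By the proof of (2), a nonzero symmetry $\zeta$ extends to a neighborhood of $C$. Let $m$ be its order along $C$. Its leading term is a nonzero section of $S^mN_C^*\otimes TY|_C$, a sum of line bundles of degree at most $2$. Hence
\[\mathrm{ord}_x\zeta\leq m+2\leq\mathrm{ord}_y\zeta+2.\]
No submanifold of dimension less than $n$ is everywhere tangent to all of $\mcH$. By induction on $d\leq n$, the endpoints of chains of $d$ short arcs starting at $x$ contain a submanifold of dimension $d$. So if $\mathrm{ord}_x\zeta>2n$, then $\zeta$ vanishes on an open set.
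\end{proof}

\subsection{Algebraic coordinates}
Coordinates $w$ on $M$ induce linear coordinates on the fibers of $J^k$, which we call \emph{jet variables}.

\begin{prop}\label{p.nash}
Let $\Phi\subset\mcR(U)$ be finite. Every nonempty open subset of $U$ contains the center of a coordinate system $w$ in which the elements of $\Phi$ are algebraic functions of $w$ and the jet variables. If $\mcH=TM$, the center can be prescribed.
\end{prop}

\begin{proof}
We may assume that $\Phi$ contains the structure functions. Consider holomorphic germs in $w_1,\dots,w_d$ and some further variables. Call such a germ \emph{$d$-algebraic} if its Taylor coefficients in the further variables are algebraic functions of $w_1,\dots,w_d$. Let $\Sigma$ be the locus where the further variables vanish. The $d$-algebraic germs form a ring, which is closed under
\begin{itemize}
\item differentiation, and taking quotients that are holomorphic;
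\item solving polynomial equations by the implicit function theorem;
\item composing and inverting $d$-algebraic maps that are the identity on $\Sigma$;
\item solving ordinary differential equations in one of the further variables, with $d$-algebraic initial data where that variable vanishes.
\end{itemize}
In each case, a Taylor coefficient of the result is obtained from finitely many Taylor coefficients of the data by differentiation and algebraic operations.

We construct, by induction on $d$, coordinates in which each $f\in\Phi$ is a quotient $Q_1/Q_2$ of polynomials in the jet variables with $d$-algebraic coefficients. Any coordinates work for $d=0$, and the case $d=n$ is the assertion.

Let $d<n$. After moving the center $x$ along $\Sigma$, we have $\mcH_x\not\subset T_x\Sigma$; no move is needed if $\mcH=TM$. Choose $u\in\mcC_x$ at which $\II$ is injective and, after renumbering, $dw_{d+1}(u)\neq0$. Among the affine coordinates $dw_i/dw_{d+1}$, centered at $u$, choose $r$ that are coordinates on $\mcC_x$, and call them $y$.

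Then $(w,y)$ are coordinates on $\mcC$. The bundle $\mcI$ has a frame with $d$-algebraic coefficients, so the remaining affine coordinates are $d$-algebraic functions of $(w,y)$. By Proposition \ref{p.facts} (2), $\mcF$ has a $d$-algebraic generator. Form its flow box over $K=\{w_{d+1}=0\}$, and then the Lax chart constructed in Proposition \ref{p.lax}. All these steps are among the operations listed above.

Put $K_0=K\cap\{y=0\}$. The projection $K_0\times\Delta\to M$ is a local biholomorphism. It defines new coordinates
\[(w_1,\dots,w_d,s,w_{d+2},\dots,w_n)\]
on $M$. The change of coordinates is $d$-algebraic and is the identity on $s=0$. So $f$ still has the form $Q_1/Q_2$.

On the other hand, $K_0\times\BP^1$ is generically transversal to $\mcV$. Restricting the extension of $f$ over it, we see that $f=N_1/N_2$ for polynomials $N_1,N_2$ in $s$ and the new jet variables, with coefficients meromorphic on $K_0$. Expand $Q_1N_2=Q_2N_1$ in $s$ and the jet variables. This is a homogeneous linear system for the finitely many coefficients of $N_1,N_2$. Its entries are $d$-algebraic functions on $K_0$, so it has a nonzero solution in such functions. A polynomial in $s$ with coefficients of this kind is $(d+1)$-algebraic. This completes the induction.
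\end{proof}

Applied to the structure functions, this proves Theorem \ref{t.B} (1), since $\mcF$ is obtained from $\mcC$ by linear algebra. The geodesics themselves may still be transcendental.

\begin{defin}
The structure is \emph{rational} on $U$ if $U$ carries $n$ functions that are rational along geodesics and have generically independent differentials.
\end{defin}

The VMRT-structure of a projective manifold is rational, because its completed geodesics are the given rational curves. In the other direction we have:

\begin{prop}\label{p.model}
If the structure is rational on $U$, then near a general point of $U$ it is isomorphic to an open piece of an algebraic cone structure on a Zariski open subset of a projective manifold $X$. The general geodesics of the latter lie on rational curves.
\end{prop}

\begin{proof}
Let $f=(f_1,\dots,f_n)$ be the given functions. Let $h$ be the ratios of the Pl\"ucker coordinates of $\mcI$ in the coframe $df$. They are rational along geodesics by Lemma \ref{l.basic} (1). By Proposition \ref{p.nash}, the field $\C(f,h)$ has transcendence degree $n$. Let $X$ be a smooth projective model of it.

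The meromorphic map $U\dashrightarrow X$ is an open embedding near a general point. Since $h$ is rational on $X$, both $\mcC$ and $\mcF$ extend algebraically over a Zariski open subset. Along a general geodesic, $f$ and $h$ are rational functions of $s$, so the geodesic lies on a rational curve.
\end{proof}

\section{Algebraization}\label{s.main}

\subsection{Central symmetries and a closed form}
We use the Cartan--Kuranishi and Cartan--K\"ahler theorems for linear systems in the following form (see \cite{Mal}). A finite linear system of holomorphic differential equations has these properties on a dense open set: for each $k$, the $k$-jets of holomorphic solutions form a vector bundle, and any jet that satisfies the system to sufficiently high order has the $k$-jet of a holomorphic solution.

\begin{notcon}\label{n.z}
Let $\Phi\subset\mcR(U)$ be finite and contain the structure functions. Clear denominators in the equations $\zeta f=0$, $f\in\Phi$, and expand in the jet variables. This gives a finite linear system for the vector field $\zeta$. By Lemma \ref{l.basic} (3), its solutions form a local system of finite rank on the dense open set above.

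Inside any given open subset of $M$, choose $\Phi$ and a ball $U$ in this dense open set so that the rank is minimal. Let $\mfz$ be the Lie algebra of solutions on $U$, and write $\mcR=\mcR(U)$. By minimality, $\mfz$ annihilates all of $\mcR$, also after shrinking $U$.
\end{notcon}

\begin{lem}\label{l.separate}
For each $k$ there are $l\geq k$ and finitely many functions $\Phi_l\subset\mcR$ on $\mcP^l$ with the following property. At a general point of $\mcP^l$, every tangent vector annihilated by $d\Phi_l$ projects in $\mcP^k$ to the value of an element of $\mfz$.
\end{lem}

\begin{proof}
Let $\Phi_l$ consist of the iterated derivatives of $\Phi$ up to a large order $m$. Represent the tangent vector by the lift of a vector field $\zeta$. Lifted vector fields commute with taking derivatives. So each $\zeta f$, $f\in\Phi$, vanishes to order $m$ at the image point. Its numerator is a polynomial in the jet variables whose degree $m_0$ is bounded independently of $m$. The coefficients of this numerator therefore vanish to order $m-m_0$. Thus $\zeta$ satisfies the system of Notation \ref{n.z} to that order, and for large $m$ it has the $k$-jet of an element of $\mfz$.
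\end{proof}

\begin{prop}\label{p.closed}
On some $\mcP^k|_U$ there is a closed $\mfz$-valued $1$-form $\varpi$, which is a combination of canonical forms with coefficients in $\mcR$, such that $\varpi(\zeta)=\zeta$ for all $\zeta\in\mfz$.
\end{prop}

\begin{proof}
Let $\mcA$ be the $\mcR$-vector space spanned by the canonical forms. Its elements are $\mfz$-invariant. By Lemma \ref{l.basic} (2) and (3), evaluation on $\mfz$ is a surjection $\mcA\to\mcR\otimes\mfz^*$. Let $\mcA_0$ be its kernel. By Lemma \ref{l.separate}, an element of $\mcA_0$ is a combination of some $d\Phi_l$ with meromorphic coefficients. By linear algebra, the coefficients can be taken in $\mcR$.

Choose $\theta\in\mcA\otimes\mfz$ with $\theta(\zeta)=\zeta$. Cartan's formula gives $d\theta(\zeta,\cdot)=0$ for $\zeta\in\mfz$. Hence $d\theta\in\wedge^2\mcA_0\otimes\mfz$. So $d\theta$ is a sum of terms $g\,df_1\wedge df_2$, with all functions in a finitely generated subfield $E\subset\mcR$.

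Apply Proposition \ref{p.nash} to generators of $E$ and to the coefficients of $\theta$. In the resulting coordinates the canonical forms are rational. So there is a finite extension $E'\supset E$ of the field of rational functions in the coordinates and jet variables such that $\theta$ is a K\"ahler differential of $E'$.

Choose a dominant morphism $S'\to S$ of smooth varieties with function fields $E'$ and $E$, such that $\theta$ is regular on $S'$ and $d\theta$ is the pull-back of a regular form $\Omega$ on $S$. Restrict $\theta$ to a subvariety that is generically finite and dominant over $S$, take the trace, and divide by the degree. This gives a rational form $\beta$ on $S$ with $d\beta=\Omega$. As $\mfz$ annihilates $E$, we have $\beta(\zeta)=0$. Put $\varpi=\theta-\beta$.
\end{proof}

\subsection{The torus bundle defined by the residues}
Shrink $U$ so that $\mcP^k|_U$ has a section $e_0$ that avoids the poles of $\varpi$. Let $H$ be a primitive of $\varpi$ near this section. Cover one fiber of $\mcC|_U$ by finitely many Lax charts. Below we work over a smaller ball, again called $U$, above which these charts cover $\mcC$.

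For each chart, $\varpi$ extends to a closed meromorphic form on $\bar J^k$. We may assume that it has finitely many polar components. Since the form is closed, its residue along each component is a constant element of $\mfz$. Let $c_1,\dots,c_m$ be a $\mathbb Z$-basis of the group generated by the residues in all the charts. In each chart, write the residue divisor as $\sum c_j\Delta_j$ with integral divisors $\Delta_j$.

\begin{lem}\label{l.log}
In each chart there are meromorphic functions $g_j$ on $\bar J^k$ with divisors $\Delta_j$, unique up to units on $K$. They satisfy:
\begin{itemize}
\item[(1)] $H-\sum c_j\log g_j$ extends to a meromorphic function on $\bar J^k$;
\item[(2)] $X_i\log g_j=\ell^0_{ij}+s\,\ell^1_{ij}$ for holomorphic functions $\ell^0_{ij},\ell^1_{ij}$ on $K$.
\end{itemize}
\end{lem}

\begin{proof}
The residue divisor of a closed meromorphic form is cohomologous to zero. The $c_j$ are independent over $\mathbb Q$, so each $\Delta_j$ is cohomologous to zero. As $\bar J^k$ is a projective bundle over the product of a ball and $\BP^1$, the divisor $\Delta_j$ is principal. The form $\varpi-\sum c_j\,d\log g_j$ has no residues and $\bar J^k$ is simply connected. This proves (1).

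The form $\varpi$ is invariant under the lifted foliation $\mcV$, and hence so is each polar component. Therefore $X_i\log g_j$ is holomorphic for $s\neq\infty$. By Proposition \ref{p.complete} it has at most a simple pole along $s=\infty$. The fibers of $\bar J^k\to K\times\BP^1$ are compact, so (2) follows.
\end{proof}

Let $G_j$ be the function on the Lax chart obtained by evaluating $g_j$ on $e_0$. It is holomorphic and nowhere zero. The restriction $\sigma_j$ of $d\log G_j$ to $\mcF$ does not depend on the chart. It is thus a section of $\mcF^*\cong\mcO(1)$ on $\mcC|_U$.

Let $\T=(\C^*)^m$, with coordinates $\eta_j$, and put $\widetilde M=U\times\T$. The lifts
\begin{equation}\label{e.lift}
u\mapsto u+\sum_j\sigma_j(u)\,\eta_j\partial_{\eta_j}
\end{equation}
of the vectors $u$ in the affine cones of $\mcC$ form a $\T$-invariant cone structure $\widetilde\mcC\cong\mcC|_U\times\T$ on $\widetilde M$. Give it the conic connection whose geodesics are the lifts of geodesics along which all $\kappa_j=\log(\eta_j/G_j)$ are constant.

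\begin{prop}\label{p.torus}
The structure $\widetilde\mcC$ is torsion-free. There are $\dim\widetilde M$ functions on $\widetilde M$ that are rational along geodesics and have generically independent differentials.
\end{prop}

\begin{proof}
The coordinates $(z,\kappa,s)$ define a flow box of $\widetilde\mcC$. The section $e_0$ is constant along $\mcV$. So by Lemma \ref{l.log} (2), the vertical bundle is spanned by
\[\Big(a_i-\sum_j\ell^0_{ij}\partial_{\kappa_j}\Big)+s\Big(b_i-\sum_j\ell^1_{ij}\partial_{\kappa_j}\Big)+\varphi_i\partial_s.\]
This is a Lax chart, which proves the first claim.

The quotient $g_j/G_j$ is independent of the chart and constant along $\mcV$. It is therefore a function on $\mcP^k|_U$. On $\mcP^k|_U\times\T$ define
\[\hat g_j=\eta_jg_j/G_j=e^{\kappa_j}g_j,\qquad\hat H=H-\sum_jc_j\log\hat g_j,\]
working locally on $\T$. Let $\Psi=(\Phi_l,\hat g,\hat H)$, with $\Phi_l$ as in Lemma \ref{l.separate}. This is a meromorphic map from $\mcP^l|_U\times\T$ to an affine space. By Lemma \ref{l.log} (1), in each Lax chart it is rational in $s$ and in the fiber coordinates of $\bar J^l$, with coefficients meromorphic in $(z,\kappa)$.

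At a general point, the kernel of $d\Psi$ projects to zero in $\widetilde M$. Indeed, a vector in the kernel projects in $\mcP^k$ to the value of some $\zeta\in\mfz$. Since $\varpi=d\hat H+\sum c_j\,d\log\hat g_j$, we get $\zeta=\varpi(\zeta)=0$. On this vector $d\log\eta_j$ then agrees with $d\log\hat g_j$, which is zero.

For general $\tilde x\in\widetilde M$, let $A_{\tilde x}$ be the Zariski closure of the image under $\Psi$ of the fiber over $\tilde x$. For large $D$, it is defined by the space of polynomials of degree at most $D$ that vanish on it. This space is the kernel of a matrix of meromorphic functions, and it does not depend on the choice of fiber coordinates. In a Lax chart the matrix can be taken rational in $s$. So the ratios of its Pl\"ucker coordinates are functions on $\widetilde M$ that are rational along geodesics.

If their differentials did not span, $A_{\tilde x}$ would be constant along a curve through a general point. Over this curve $\Psi$ would have the same rank as on a single fiber. The kernel of $d\Psi$ would then have a nonzero projection to $\widetilde M$, a contradiction.
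\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t.B} (2) and (3)]
After shrinking $U$, the span of $\widetilde\mcC$ and its iterated brackets form a $\T$-invariant integrable distribution $\mcT$. It projects onto $TU$, because $\mcC$ is bracket-generating. Its vertical part is a family of subspaces $\mfh_x\subset\mathrm{Lie}(\T)$, $x\in U$. Bracketing with invariant sections of $\mcT$ shows that this family is closed under differentiation in $x$. So it is a fixed subspace $\mfh$.

Let $M'$ be a small piece of the leaf of $\mcT$ through a general point. The projection $\pi:M'\to U$ is a submersion whose fibers are the orbits of $\mfh$. We replace $U$ by its image. The restriction $\mcC'$ of $\widetilde\mcC$ to $M'$ is bracket-generating. It is torsion-free and rational by Proposition \ref{p.torus}. Proposition \ref{p.model} now gives (2). The ball $U$ was chosen inside an arbitrary open set, so the conclusion holds on a dense open subset of $M$.

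Under the hypotheses of (3), the fibers of $\mcC$ span $TM$, and each $\sigma_j$ is fiberwise the restriction of a linear form. By \eqref{e.lift}, the span $\mcH'$ of $\mcC'$ projects isomorphically onto $TU$. So the tangent lines of the fibers span $\wedge^2\mcH'$, and $\mcH'$ is integrable by Proposition \ref{p.facts} (3). As $\mcH'$ is bracket-generating, it equals $TM'$. Hence $\dim M'=n$ and $\mfh=0$.
\end{proof}

\begin{cor}\label{c.zak}
In Theorem \ref{t.B}, suppose that the general fiber is a linearly nondegenerate complete intersection, or that $3r>2n-4$. Then $\pi$ can be taken biholomorphic.
\end{cor}

\begin{proof}
Such complete intersections are linearly normal, and they are tangentially nondegenerate by \cite[Section 3]{FH}. Let $3r>2n-4$. A connected submanifold of dimension greater than $\frac12\dim\V-1$ that spans $\BP\V$ is tangentially nondegenerate \cite[Section 1.3]{HM99}. Applying this in the span of a fiber shows that $\mcH$ is integrable, so $\mcH=TM$. The fibers are linearly normal by Zak's theorem \cite{Zak}.
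\end{proof}

\begin{exa}\label{ex.quotient}
Let $S=G/P$ be the Grassmannian of $3$-planes in $\C^6$, or an adjoint variety of a long simple root with $\dim S\geq7$. Give it the cone structure of lines. Let $\xi$ generate a Zariski dense subgroup of a maximal torus of $G$.

At a general point $x$, the projection from $\xi_x$ embeds the fiber. In the first case the fiber consists of the $3\times3$ matrices of rank one, and $\xi_x$ has rank three. In the second case $\xi_x$ is transversal to the contact hyperplane spanned by the fiber. So the local quotient $M$ of $S$ by $\xi$ inherits a cone structure. It is torsion-free by Proposition \ref{p.lax} (2). Its fibers are tangentially nondegenerate but not linearly normal in the first case. They are linearly normal but Legendrian in the second.

A function on $M$ that is rational along geodesics pulls back to such a function on $S$. By Proposition \ref{p.nash}, the pull-back is algebraic over $\C(S)$. Being invariant under $\xi$, it is then invariant under the whole torus, whose general orbits have dimension at least $2$. Hence $M$ is not rational, and it is not locally the VMRT-structure of any projective manifold.
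\end{exa}

\section{Finite determinacy}\label{s.jet}
Let $Z\subsetneq\BP\V$ be as in Theorem \ref{t.C}, with normal bundle $N$. The $k$-jet of a cone structure on $(\V,0)$ means the $k$-jet of the map $x\mapsto\mcC_x$ to the Hilbert scheme of $\BP\V$. If two germs with central fiber $Z$ have the same $(k-1)$-jet, their $k$-jets differ by an element $\phi\in S^k\V^*\otimes H^0(Z,N)$.

\subsection{The linearized equations}
Near a point of $Z$ where $\II$ is injective, write the fibers as graphs $y\mapsto[e(x,y)]$, with $e(0,y)=e_0(y)$. The connection is spanned by $e\cdot\partial_x+\sigma\cdot\partial_y$. After eliminating $\sigma$ by Proposition \ref{p.facts} (2), torsion-freeness becomes a holomorphic system of differential equations for $e$. The flat structure $e=e_0$ is a solution.

The linearization at $e_0$ has coefficients independent of $x$. Letting $y$ vary, we regard it as a system $(L)$ with constant coefficients for functions $\V\to H^0(Z,N)$. Each vector field $\zeta$ on $\V$ gives the \emph{trivial solution} $u\mapsto\partial_u\zeta$ modulo $\widehat T_uZ$.

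If both germs above are torsion-free, then $\phi$ solves $(L)$. Indeed, the two rescaled solutions $e(\epsilon x,y)$ tend to $e_0$ and differ by $\epsilon^k\phi+O(\epsilon^{k+1})$.

\begin{lem}\label{l.symbol}
Let $0\neq\xi\in\V^*$. The map $\V\to H^0(Z,N)$ sending $c$ to $u\mapsto\xi(u)c$ is injective. If $\phi\in H^0(Z,N)$ and $\phi\exp\xi(x)$ solves $(L)$, then $\phi$ lies in its image.
\end{lem}

\begin{proof}
A nonzero vector in the kernel would lie in every affine tangent space of $Z$. Then $Z$ would be a smooth cone, hence linear, which is excluded.

For the second claim, work modulo $\epsilon^2$ on an open set where $\lambda(y)=\xi(e_0(y))$ is nonzero. The structure with $e=e_0+\epsilon\phi(y)\exp\xi(x)$ is torsion-free, with $\sigma=\epsilon\sigma_1(y)\exp\xi(x)$. Its geodesics are parametrized by $(x,y)$ with $\xi(x)=0$, and are given by
\[t\mapsto x+te_0(y)+\epsilon\psi(y)\exp(\lambda t),\qquad\psi=\frac{\phi}{\lambda}+\frac{de_0(\sigma_1)}{\lambda^2}.\]
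A variation of $(x,y,t)$ that fixes the image point keeps $\lambda t$ fixed modulo $\epsilon$. Hence $V(t)$ is the graph of
\[\Lambda(t)=-t\,de_0-\epsilon\exp(\lambda t)\,d\psi:\ T_yZ\to\V/\C e_0\cong\mathrm{Ker}\,\xi.\]

The computation in Proposition \ref{p.lax} gives a frame $(g,\Lambda g)$ with $g\equiv1$ modulo $\epsilon$ that satisfies \eqref{e.jacobi} with $R$ scalar. Thus $g''=Rg$ and $\Lambda''g+2\Lambda'g'=0$. Since $\Lambda''$, $g'$ and $R$ are divisible by $\epsilon$, differentiation yields $\Lambda'''=-2R\Lambda'$. It follows that
\[d\psi=A\,de_0+a\,e_0\]
for a function $A$ and a $1$-form $a$.

Applying $d$ gives $(dA-a)\wedge dy_j=0$ for all $j$. Since $r\geq2$, this forces $a=dA$. So $\psi=Ae_0+c$ with $c\in\V$ constant. Then $\phi\equiv\lambda c$ modulo the affine tangent spaces on an open subset of $Z$, and hence on all of $Z$.
\end{proof}

\begin{prop}\label{p.finite}
There is an integer $k_0$ such that, for $k>k_0$, every homogeneous solution of $(L)$ of degree $k$ is the trivial solution of a unique homogeneous vector field of degree $k+1$.
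\end{prop}

\begin{proof}
Replacing the equations of $(L)$ by their homogeneous parts does not change the homogeneous solutions. Let $B=S^\bullet\V$ be the ring of differential operators with constant coefficients. The equations generate a finitely generated graded submodule of $H^0(Z,N)^*\otimes B$. Together with the trivial solutions, they give a complex of finite graded free $B$-modules
\[F\to H^0(Z,N)^*\otimes B\to\V^*\otimes B(1)\to0.\]
By Lemma \ref{l.symbol}, its fiber at each $\xi\neq0$ is exact at the last two nonzero terms. The homology at these terms is therefore supported at the origin and vanishes in large degrees. The graded dual of this statement is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t.C}}
Suppose that the two germs have the same $(k-1)$-jet, with $k>k_0$. By Proposition \ref{p.finite}, their $k$-jets differ by the trivial solution of a homogeneous vector field $\zeta$ of degree $k+1$. A change of coordinates $x\mapsto x\pm\zeta(x)$ makes the $k$-jets equal. Repeating this gives a formal isomorphism $h$ tangent to the identity.

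The condition that $h$ maps one cone structure to the other is a holomorphic first-order system. Differentiate it $l-1$ times, with $l>k_0+1$. The resulting equations are linear in the derivatives of $h$ of order $l$. At the origin, the kernel of their matrix consists of the homogeneous vector fields of degree $l$ that preserve the flat structure. It is zero by the uniqueness in Proposition \ref{p.finite}.

So all derivatives of $h$ of order $l$ are holomorphic functions of $x$ and of the lower derivatives. Along the lines through the origin this is an ordinary differential equation with holomorphic parameters. Hence $h$ converges. It preserves the connections by Proposition \ref{p.facts} (2). \qed

\end{document}
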